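\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\oZ}{\overline Z{}^{N}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Mean fields of Hawkes processes with rough coefficients]
{Fluctuations and moderate deviations for the mean fields of Hawkes processes with integrable kernels and Lipschitz rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $N$ Hawkes processes in mean-field interaction, with kernel $h$ and rate function $\phi$. Gao, Gao and Zhu proved a central limit theorem and a moderate deviation principle for their empirical measure when $h$ is nonnegative with bounded derivative, $\phi$ is continuously differentiable, and the system is subcritical. We prove both results, in a weighted total variation norm, for integrable $h$ of any sign and size and for Lipschitz $\phi$. One condition remains. It is automatic if $\phi\in C^1$, it holds for generic $h$ otherwise, and it cannot be omitted. For singular kernels the centering has to be corrected, and we find the exact order of the correction for smooth strictly convex $\phi$. For such $\phi$ and $h(t)=t^{-\gamma}$, the mean-field limit is an admissible centering in the central limit theorem if and only if $\gamma<2/3$.
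\end{abstract}

\maketitle

\section{Introduction}

A Hawkes process is a point process whose past events modify its present intensity. The linear model goes back to Hawkes \cite{Hawkes} and the nonlinear one to Br\'emaud and Massouli\'e \cite{BM}. Both are in common use in neuroscience, seismology and finance. For their large-time behavior we refer to the central limit theorems (CLT) in \cite{BDHM,Zhu} and the recent moderate deviation principle (MDP) in \cite{WZ}. Here time stays bounded and the number of components grows.

Delattre, Fournier and Hoffmann \cite{DFH} introduced the system
\begin{equation}\label{system}
Z^{N,i}_t=\int_0^t\!\int_0^\infty I_{\{z\le\phi(V^N_s)\}}\,\pi^i(ds\,dz),\qquad
V^N_t=\int_{[0,t)}h(t-s)\,d\oZ_s,
\end{equation}
where $1\le i\le N$, $\oZ=\frac1N\sum_iZ^{N,i}$, and the $\pi^i$ are independent Poisson random measures with intensity $ds\,dz$. They showed that the \emph{mean field} $L^N_t=\frac1N\sum_i\delta_{Z^{N,i}_t}$ converges to the Poisson law $\cL_t$ with mean $m_t$, where
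\begin{equation}\label{limit}
m_t=\int_0^t\lambda_s\,ds,\qquad \lambda_t=\phi(v_t),\qquad v_t=\int_0^th(t-s)\lambda_s\,ds .
\end{equation}
Fluctuations and deviations of the mean process $\oZ$ were studied by Gao and Zhu \cite{GZ18}. Heesen and Stannat \cite{HS} proved a CLT for $\oZ$ without subcriticality, for $\phi\in C^2$ and $h\in C^1$ with $h(0)=0$. Chevallier \cite{Che} treated an age-dependent model with a smooth rate and a H\"older kernel. Large deviations of $L^N$ are in \cite{GZ23}, and moderate deviations for Markovian mean-field systems are in \cite{BW}. The work closest to ours is that of Gao, Gao and Zhu \cite{GGZ}. They obtained a CLT and an MDP for $L^N-\cL$ on $[0,T]$, in a weak topology, assuming that $h\ge0$ has a bounded derivative, that $\phi>0$ is $\alpha$-Lipschitz with $\phi'$ uniformly continuous, and that $\alpha\int_0^Th<1$.

The system \eqref{system} is well posed as soon as $h$ is integrable and $\phi$ is Lipschitz. This class contains $h(t)=t^{-\gamma}$ and $\phi(z)=(1+z)_+$, which the results above exclude. We ask whether the two theorems of \cite{GGZ} hold in the whole class. Taken literally they do not, but they do after two corrections.
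\begin{itemize}
\item The centering must be the Poisson law with mean $\E\oZ_t$, and $v$ must not linger at a point where $\phi$ is not smooth. Then the CLT and the MDP hold, the latter at every moderate scale (Theorems~\ref{CLT} and~\ref{MDP}).
\item The original centering $\cL$ is admissible if $h\in L^2$, and also if $h\in L^{3/2}$ and $\phi'$ is Lipschitz. The exponent $3/2$ is optimal (Theorem~\ref{bias} and Corollary~\ref{power}).
\item If $h\in L^2$ and $v$ does linger at a corner of $\phi$, there is still a CLT and an MDP, but the limit need not be Gaussian. At worse singularities of $\phi$ there may be no limit (Theorem~\ref{corner} and Corollary~\ref{examples}).
\end{itemize}

When $h\notin L^2$, the difference $V^N-v$ can be much larger than $N^{-1/2}$, so the Taylor expansion of $\phi$ around $v$ used in \cite{HS,GGZ} is not available. We expand around the random input $V^N$ instead, by coupling the system with a perturbed one of small relative entropy. To handle a merely Lipschitz $\phi$, we compare the system with a copy started slightly earlier. This shows that $V^N$ spends little time where the difference quotients of $\phi$ behave badly.

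Several ingredients are borrowed. Coupling against entropy is Marton's method \cite{Mar}; our Lemma~\ref{var} is a form of the variational representation in \cite{BDM}, and \cite{FPT} contains transportation inequalities for certain Hawkes processes. A resolvent is used in \cite{HS}. For queueing networks, the role of lingering at a corner is known from Mandelbaum, Massey and Reiman \cite{MMR}. Centering at the exact mean and at the limit are compared, in a different scaling of linear processes, in \cite{GWZ}.

Section~\ref{sec:main} states the results. Section~\ref{sec:exp} contains the exponential estimates and Section~\ref{sec:lin} the linearization. The CLT and the MDP are proved together in Section~\ref{sec:proof}. Sections~\ref{sec:bias} and~\ref{sec:corner} deal with the centering and with corners, and Section~\ref{sec:cor} with the corollaries.

\section{Main Results}\label{sec:main}

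\subsection{Preliminaries}

Fix $T>0$. We write $\|\cdot\|_p$ for the norm of $L^p=L^p[0,T]$, a dot for the time derivative, and $(h*d\nu)_t=\int_{[0,t)}h(t-s)\,d\nu_s$. The standing assumption is the following.
\begin{itemize}
\item[(H.1)] $h\in L^1$ is real valued, and $\phi:\mathbb R\to[0,\infty)$ is $\alpha$-Lipschitz.
\end{itemize}
Then \eqref{system} has a unique solution, with finite means \cite{DFH}, and \eqref{limit} has a unique continuous solution. By Proposition~\ref{input} below, $v$ is absolutely continuous. Recall that $\phi$ is \emph{strictly differentiable} at $z$ if $(\phi(z')-\phi(z''))/(z'-z'')$ converges as $z',z''\to z$.
\begin{itemize}
\item[(H.2)] For almost every $t$ such that $\dot v_t=0$, either $\phi$ is strictly differentiable at $v_t$, or $h\in L^2$ and $\phi$ is differentiable at $v_t$.
\end{itemize}
Nothing is required at times when $\dot v_t\neq0$.

\begin{prop}\label{input}
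Suppose (H.1). Then $v$ is absolutely continuous, and $\phi$ is differentiable at $v_t$ for almost every $t$ with $\dot v_t\ne0$. Moreover, (H.2) holds
\begin{enumerate}
\item for every $h$, if $\phi\in C^1$;
\item if $\phi$ is nondecreasing, $\phi(0)>0$ and $h>0$ almost everywhere;
\item for all $h$ in a dense $G_\delta$ subset of $L^1$, for any given $\phi$ with $\phi(0)>0$.
\end{enumerate}
\end{prop}
If $\phi(0)=0$, no jump ever occurs. Put $q_t=\phi'(v_t)$ where this exists, and $q_t=0$ elsewhere.

\subsubsection*{The path space}
Let $\mathbb N=\{0,1,\dots\}$, and let $\V$ be the Banach space of signed measures on $\mathbb N$ with
\[
\|\mu\|=\sum_x(1+x)|\mu(x)|<\infty .
\]
Set $\ell(x)=x$, $\nabla\varphi(x)=\varphi(x+1)-\varphi(x)$ and $\nabla^*\mu(x)=\mu(x-1)-\mu(x)$, with $\mu(-1)=0$. The operator $\nabla^*$ is bounded on $\V$, and $p(s)=e^{s\nabla^*}\delta_0$ is the Poisson law with mean $s$. We give $D([0,T],\V)$ the supremum norm and the $\sigma$-field generated by the evaluations. Weak convergence is tested on bounded, continuous, measurable functions, and large deviation bounds are asserted for measurable sets. This topology is stronger than that of \cite{GGZ}, where $\mu$ is paired with one Lipschitz function at a time.

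\subsubsection*{Centering and scales}
Define
\[
m^N_t=\E\oZ_t,\qquad \cL^N_t=p(m^N_t),\qquad \cL_t=p(m_t).
\]
A \emph{moderate scale} is a sequence $a(N)\to\infty$ with $a(N)/\sqrt N\to0$.

\subsubsection*{The Gaussian limit}
Let $\mathcal R(t,s)$ be the resolvent of the Volterra kernel $q_th(t-s)$, that is, the sum of its iterates. Then $|\mathcal R(t,s)|\le R(t-s)$, where $R=\sum_{n\ge1}(\alpha|h|)^{*n}\in L^1$. Hence $Q(t,s)=\int_s^t\mathcal R(r,s)\,dr$ is bounded. For Lipschitz $\varphi$ put $\varphi_{t,s}(x)=\<p(m_t-m_s),\varphi(x+\cdot)\>$. Given independent Brownian motions $B(x)$, $x\in\mathbb N$, define
\[
\<X^0_t,\varphi\>=\sum_x\int_0^t\nabla\varphi_{t,s}(x)\sqrt{\lambda_s\cL_s(x)}\,dB_s(x),\qquad W_t=\<X^0_t,\ell\>,
\]
and
\begin{equation}\label{X}
X_t=X^0_t+Y_t\,\nabla^*\cL_t,\qquad Y_t=\int_0^tQ(t,s)\,dW_s .
\end{equation}

\subsubsection*{The rate function}
Let $\mathbb L^2$ be the $L^2$ space of the measure $\lambda_t\cL_t(x)\,dt$ on $[0,T]\times\mathbb N$. For $g\in\mathbb L^2$, let $\mu^g$ be the absolutely continuous $\V$-valued solution of
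\begin{equation}\label{control}
\dot\mu_t=\nabla^*\big[\lambda_t\mu_t+q_t\,(h*d\<\mu,\ell\>)_t\,\cL_t+\lambda_tg_t\cL_t\big],\qquad \mu_0=0 .
\end{equation}
Since $\sum_{y>x}\nabla^*\nu(y)=\nu(x)$, the control $g$ can be read off from $\mu^g$. Set
\begin{equation}\label{rate}
I(\mu)=\tfrac12\|g\|_{\mathbb L^2}^2\ \text{ if }\mu=\mu^g,\qquad I(\mu)=\infty\ \text{ if there is no such }g .
\end{equation}
This is the control form of the rate function in \cite[Section 5.4]{GGZ}.

\subsection{Main results}

\begin{thm}[Fluctuations]\label{CLT}
Suppose (H.1) and (H.2). Then $X$ has a version in $C([0,T],\V)$, and $\sqrt N(L^N-\cL^N)$ converges weakly to $X$ in $D([0,T],\V)$. If $h\in L^2$, then for every Lipschitz $\varphi$,
\begin{equation}\label{SDE}
\begin{aligned}
\<X_t,\varphi\>={}&\int_0^t\Big(\lambda_s\<X_s,\nabla\varphi\>+q_s\,(h*d\<X,\ell\>)_s\<\cL_s,\nabla\varphi\>\Big)ds\\
&+\sum_x\int_0^t\nabla\varphi(x)\sqrt{\lambda_s\cL_s(x)}\,dB_s(x).
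\end{aligned}
\end{equation}
\end{thm}

\begin{thm}[Moderate deviations]\label{MDP}
Suppose (H.1) and (H.2). For every moderate scale, $\frac{\sqrt N}{a(N)}(L^N-\cL^N)$ satisfies the large deviation principle in $D([0,T],\V)$ with speed $a^2(N)$ and good rate function $I$.
\end{thm}

\begin{cor}[Mean processes]\label{mean}
Suppose (H.1) and (H.2). Then $\sqrt N(\oZ-m^N)$ converges weakly to $W+Y$. Also, $\frac{\sqrt N}{a(N)}(\oZ-m^N)$ satisfies the large deviation principle with speed $a^2(N)$ and rate function
\[
J(w)=\frac12\int_0^T\frac{(\dot w_t-q_t(h*\dot w)_t)^2}{\lambda_t}\,dt\qquad(0/0=0)
\]
for absolutely continuous $w$ with $w_0=0$, and $J(w)=\infty$ otherwise.
\end{cor}

The next theorem says when $\cL^N$ may be replaced by $\cL$. Let
\[
b_N=\sup_{t\le T}|m^N_t-m_t|,\qquad
\rho_N=\int_0^T(T-t)\min\Big\{|h(t)|,\frac{h(t)^2}N\Big\}\,dt .
\]

\begin{thm}[Centering]\label{bias}
Suppose (H.1) and (H.2).
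\begin{enumerate}
\item Theorem~\ref{CLT} holds with $\cL$ in place of $\cL^N$ if and only if $\sqrt Nb_N\to0$. Theorem~\ref{MDP} does if and only if $\sqrt Nb_N/a(N)\to0$.
\item If $h\in L^2$, then $\sqrt Nb_N\to0$.
\item If $\phi'$ is Lipschitz, then $b_N\le C\rho_N$. In particular $\sqrt Nb_N\to0$ when $h\in L^{3/2}$.
\item If in addition $\phi\in C^2$, $\phi>0$ and $\phi''>0$, then $b_N\ge c\rho_N$ for large $N$, with $c>0$.
\end{enumerate}
\end{thm}

\begin{cor}[Power kernels]\label{power}
Let $\phi$ be as in (4), for example $\phi(z)=\log(1+e^z)$, and let $h(t)=t^{-\gamma}$ with $0<\gamma<1$. The CLT holds with centering $\cL$ if and only if $\gamma<2/3$. For $\gamma\ge2/3$, the MDP holds with centering $\cL$ if and only if $a(N)/N^{3/2-1/\gamma}\to\infty$.
\end{cor}

Theorems~\ref{CLT}, \ref{MDP} and \ref{bias}(2) contain the two theorems of \cite{GGZ}: extend their $\phi$ to a nonnegative Lipschitz $C^1$ function on $\mathbb R$. For square integrable kernels we can also go beyond (H.2). The following result applies to every such kernel when $\phi$ is, for instance, convex or piecewise $C^1$.

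\begin{thm}[Corners]\label{corner}
Suppose (H.1) and $h\in L^2$. Suppose that
\[
\mathsf q_t(y)=\lim_{\eps\downarrow0}\frac{\phi(v_t+\eps y)-\phi(v_t)}\eps
\]
exists for almost every $t$ and all $y$. Then $\sqrt N(L^N-\cL)$ converges weakly in $D([0,T],\V)$ to $X^0+Y\nabla^*\cL$, where now
\[
\dot Y_t=\mathsf q_t\big((h*\dot Y)_t+(h*dW)_t\big),\qquad Y_0=0 .
\]
The MDP of Theorem~\ref{MDP} holds for $L^N-\cL$, with $\mathsf q_t((h*d\<\mu,\ell\>)_t)$ in place of $q_t\,(h*d\<\mu,\ell\>)_t$ in \eqref{control}.
\end{thm}

\begin{cor}[(H.2) cannot be omitted]\label{examples}
Let $T=3$ and $h=I_{[1,2]}$. For $\phi(z)=\max\{1,z\}$, the weak limit of $\sqrt N(\oZ-m)$ is not Gaussian. For a suitable Lipschitz $\phi\ge1$, no deterministic centering makes $\sqrt N\,\oZ$ converge weakly.
\end{cor}

\begin{rmk}
We do not identify limits when $h\notin L^2$ and (H.2) fails. For $h\notin L^2$ we determine the order of $b_N$ only for smooth strictly convex $\phi$.
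\end{rmk}

\section{Estimates for Exponential Moments}\label{sec:exp}

Only (H.1) is assumed in this section. Positive constants $c,C$ do not depend on $N$. We extend $h$ by zero, so the estimates also hold on $[0,T+1]$. Write
\[
\lambda^N=\phi(V^N),\quad \Lambda^N_t=\int_0^t\lambda^N_s\,ds,\quad M^N=\oZ-\Lambda^N,\quad \xi^N=h*dM^N,
\]
and $h_{\le A}=hI_{\{|h|\le A\}}$, $h_{>A}=h-h_{\le A}$. Fix $\kappa\ge0$ with
\begin{equation}\label{kappa}
\alpha\int_0^Te^{-\kappa t}|h(t)|\,dt\le\tfrac14 .
\end{equation}
The same exponential weighting shows that $\sum_{n\geq1}k^{*n}\in L^1$ for every nonnegative $k\in L^1$. In particular, $f\le f_0+\alpha|h|*f$ and $f\in L^1$ imply $f\le f_0+R*f_0$. We call this Gronwall's inequality.

\begin{lem}\label{basic}
We have $\E\lambda^N_t\le C$, $\sup_t\E|\xi^N_t|\to0$ and $\sup_t\E|V^N_t-v_t|\to0$. If $h\in L^2$, then $\E|V^N_t-v_t|^2\le C/N$.
\end{lem}

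\begin{proof}
The first bound follows from $\E\lambda^N\le\phi(0)+\alpha|h|*\E\lambda^N$. Since $V^N-v=h*(\lambda^N-\lambda)+\xi^N$,
\begin{equation}\label{twosided}
|V^N-v|\le|\xi^N|+R*|\xi^N|,\qquad |\xi^N|\le|V^N-v|+\alpha|h|*|V^N-v| .
\end{equation}
The martingale $M^N$ has bracket $\Lambda^N/N$, so $\E|\xi^N_t|\le CN^{-1/2}\|h_{\le A}\|_2+C\|h_{>A}\|_1$ and $\E|\xi^N_t|^2\le C\|h\|_2^2/N$. Now use \eqref{twosided}.
\end{proof}

\subsection{Perturbed Hawkes processes}

By superposition, $N\oZ$ counts the points below the graph of $\lambda^N$ of one Poisson measure $\pi$ with intensity $N\,ds\,dz$. We take $\pi$ to be defined for all real times. A \emph{perturbed process} is a process $\widehat Z$ such that $N\widehat Z$ counts the points of the same $\pi$ below the graph of $u\widehat\lambda$, where $u\ge0$ is bounded and predictable, $\widehat\lambda=\phi(\widehat V)$ and $\widehat V=h*d\widehat Z$. It has finite mean, by stopping and Gronwall's inequality. Its cost is
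\[
\cH=\E H,\qquad H=\int_0^T(u_t\log u_t-u_t+1)\,\widehat\lambda_t\,dt .
\]
Let $\Delta$ be the total variation process of $\widehat Z-\oZ$. Then $N\Delta$ is a counting process with intensity $N|u\widehat\lambda-\lambda^N|$, and
\begin{equation}\label{disc}
|\widehat V-V^N|\le|h|*d\Delta,\qquad
|u\widehat\lambda-\lambda^N|\le|u-1|\widehat\lambda+\alpha|\widehat V-V^N| .
\end{equation}

\begin{lem}\label{var}
For every measurable path functional $F$ with $\E|F(\oZ)|<\infty$,
\[
\log\E e^{F(\oZ)-\E F(\oZ)}\le\sup_{\widehat Z}\Big\{\E|F(\widehat Z)-F(\oZ)|-N\cH\Big\},
\]
where the supremum is over perturbed processes.
\end{lem}

\begin{proof}
Truncation does not increase the right side, so by Fatou's lemma we may assume that $F$ is bounded. Let $\mathbb Q$ have density $e^F/\E e^F$ with respect to the law of $\oZ$. By \cite{Jac}, the density process has the form
\[
\exp\Big\{N\int_0^t\log u\,d\oZ-N\int_0^t(u-1)\lambda^N\,ds\Big\}
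\]
for a predictable functional $u$ of the path. The intensity under $\mathbb Q$ is $Nu\lambda^N$, and it determines $\mathbb Q$. At a jump, $u$ is a ratio of two values of the density process, so $u$ can be chosen between two positive constants. The corresponding perturbed process has law $\mathbb Q$, and the relative entropy of $\mathbb Q$ is $N\cH$. Hence $\log\E e^{F(\oZ)}=\E F(\widehat Z)-N\cH$.
\end{proof}

\begin{lem}\label{transport}
The following bounds hold uniformly over perturbed processes.
\begin{enumerate}
\item If $f$ is deterministic and $\|f\|_\infty\le c$, then
\[
\E\int_0^T|f||\widehat V-V^N|\,dt\le\cH+C\|f\|_2^2 .
\]
\item $\E\Delta_T\le C(\sqrt\cH+\cH)$. Moreover $\Delta_T\le C\big(\sqrt{\Lambda^N_TH}+H+|\mathcal M|\big)$ for a random variable $\mathcal M$ with $\E\mathcal M^2\le\E\Delta_T/N$.
\end{enumerate}
\end{lem}

\begin{proof}
By Legendre duality and $e^{\pm\beta}-1\mp\beta\le\beta^2$,
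\begin{equation}\label{fenchel}
\beta|u-1|\le(u\log u-u+1)+\beta^2,\qquad 0\le\beta\le1 .
\end{equation}

(1) Put $d_t=\E|\widehat V_t-V^N_t|$. Then $\E\widehat\lambda\le C+\alpha d$, and $d\le|h|*(\E|u-1|\widehat\lambda+\alpha d)$ by \eqref{disc}. Let $\beta\ge0$ solve
\[
\beta(s)=\int_s^T|h(t-s)|\big(|f(t)|+2\alpha\beta(t)\big)\,dt .
\]
The Neumann series gives $\|\beta\|_2\le C\|f\|_2$ and $\|\beta\|_\infty\le C\|f\|_\infty\le1$. By Fubini's theorem and \eqref{fenchel},
\begin{align*}
\int(|f|+2\alpha\beta)\,d_t\,dt&\le\int\beta\big(\E|u-1|\widehat\lambda+\alpha d_t\big)\,dt\\
&\le\cH+C\|\beta\|_2^2+2\alpha\int\beta\,d_t\,dt .
\end{align*}
The last term is finite and cancels.

(2) Let $\mathcal M=\int_0^Te^{-\kappa t}(d\Delta_t-|u_t\widehat\lambda_t-\lambda^N_t|\,dt)$. It is centered and has the stated second moment bound. By \eqref{kappa}, \eqref{disc} and \eqref{fenchel}, for every $\beta\in(0,1]$,
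\[
\tfrac34\int_0^Te^{-\kappa t}d\Delta_t\le\mathcal M+\int_0^T|u-1|\widehat\lambda\,dt
\le\mathcal M+\frac H\beta+\beta\big(\Lambda^N_T+\alpha\|h\|_1\Delta_T\big).
\]
So $\frac12e^{-\kappa T}\Delta_T\le\mathcal M+H/\beta+\beta\Lambda^N_T$ for all $\beta\in(0,c]$. Optimize over $\beta$, after taking expectations for the first claim and pathwise for the second.
\end{proof}

\begin{lem}\label{bernstein}
If $f$ is deterministic and $\|f\|_\infty\le c$, then
\[
\log\E e^{N\int f\,d(\Lambda^N-m^N)}\le CN\|f\|_2^2,\qquad
\log\E e^{N\int f\,dM^N}\le CN\|f\|_2^2 .
\]
\end{lem}

\begin{proof}
The first bound follows from Lemmas~\ref{var} and~\ref{transport}(1). The exponential supermartingale associated with $2f$ and the Cauchy--Schwarz inequality give
\[
\big(\E e^{N\int f\,dM^N}\big)^2\le\E e^{N\int(e^{2f}-1-2f)\,d\Lambda^N}\le\E e^{4N\int f^2\,d\Lambda^N}.
\]
Apply the first bound to $4f^2$.
\end{proof}

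\subsection{Negligible sequences}

To treat the CLT and the MDP together, let $a=a(N)$ be either identically $1$ or a moderate scale, and put
\[
\eps=\eps_N=a/\sqrt N .
\]
For random variables $\zeta_N$ let $\mathfrak p(\zeta,\eta)=\limsup_Na^{-2}\log\PP(|\zeta_N|>\eta\eps)$. For processes, $|\cdot|$ is the supremum norm. We say that
\begin{itemize}
\item $\zeta_N$ is \emph{negligible} if $\mathfrak p(\zeta,\eta)=-\infty$ for every $\eta>0$;
\item $\zeta_N$ is \emph{controlled} if $\mathfrak p(\zeta,\eta)\to-\infty$ as $\eta\to\infty$;
\item $\zeta^k_N$ is \emph{negligible as $k\to\infty$} if $\lim_k\mathfrak p(\zeta^k,\eta)=-\infty$ for every $\eta>0$.
\end{itemize}
These properties are stable under finite sums. For $a\equiv1$, negligible means that $\sqrt N\zeta_N\to0$ in probability. We use Chebyshev's inequality in the following form. If $\log\E e^{\theta N\zeta}\le N\sigma^2\theta^2$ for $|\theta|\le c$, then
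\begin{equation}\label{cheb}
\PP(|\zeta|>r)\le2\exp\big\{-N\min(r^2/(4\sigma^2),\,cr/2)\big\},
\end{equation}
so that $\mathfrak p(\zeta,\eta)\le\log2-\eta^2/(4\sigma^2)$. Let $\omega(\cdot,\delta)$ denote the modulus of continuity.

\begin{lem}\label{chain}
Let $A^N$ be nondecreasing processes on $[0,S]$, starting from $0$, with uniformly Lipschitz means. Suppose that $\widetilde A^N=A^N-\E A^N$ satisfies
\[
\log\E e^{\theta N(\widetilde A^N_t-\widetilde A^N_s)}\le CN\theta^2(t-s),\qquad s<t,\ |\theta|\le c .
\]
Then $\widetilde A^N$ is controlled, and $\omega(\widetilde A^N,\delta)$ is negligible as $\delta\to0$.
\end{lem}

\begin{proof}
Choose $J$ with $2^{-J}\le\eps^2<2^{1-J}$. For $j\le J$ we have $N\eps\ge a^22^{(j-1)/2}$. By \eqref{cheb}, outside an event of probability at most
\[
\sum_{j\ge k}2^{j+1}\exp\big\{-c\min(\eta,\eta^2)\,a^22^{j/4}\big\},
\]
the increment of $\widetilde A^N$ over each dyadic interval of each level $j\in[k,J]$ has modulus at most $\eta\eps/(j+1)^2$. If $t$ lies between consecutive points $t'<t''$ of level $J$, monotonicity gives $\widetilde A^N_{t'}-C\eps^2\le\widetilde A^N_t\le\widetilde A^N_{t''}+C\eps^2$. Summing over the levels, we get $\omega(\widetilde A^N,S2^{-k})\le C\eta\eps+C\eps^2$ outside that event. Let $k\to\infty$ for the second claim. For the first, take $k=0$ and let $\eta\to\infty$.
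\end{proof}

By Lemmas~\ref{basic} and~\ref{bernstein}, this applies to $A^N=\Lambda^N$.

\section{Linearization of the Intensity}\label{sec:lin}

\subsection{The limiting input}

\begin{proof}[Proof of Proposition~\ref{input}]
The iterates $v^0=0$, $v^{n+1}=h*\phi(v^n)$ converge uniformly to $v$. They are absolutely continuous, with $\dot v^{n+1}=\phi(0)h+h*\frac d{dt}\phi(v^n)$. By induction $|\dot v^n|\le\phi(0)(|h|+R*|h|)$. Hence $v$ and $\lambda$ are absolutely continuous, and
\begin{equation}\label{vdot}
\dot v=\phi(0)h+h*\dot\lambda .
\end{equation}
An absolutely continuous function has derivative zero almost everywhere on the preimage of a null set \cite{SV}. This gives the differentiability claim, and also $\dot\lambda=q\dot v$ almost everywhere.

Part (1) is clear. In (2) the iterates are nondecreasing in $t$, so $\dot v\ge\phi(0)h>0$.

For (3) we use the following fact: if $f_n\to0$ uniformly, $f_n(0)=0$ and $\dot f_n$ is bounded in $L^1$, then $h*\dot f_n\to0$ in $L^1$. To see it, approximate $h$ by $C^1$ functions and integrate by parts. If $h_n\to h$ in $L^1$, Gronwall's inequality shows that the corresponding $v$ converge uniformly and have bounded variation. The fact and \eqref{vdot} then show that $h\mapsto\dot v$ is continuous in $L^1$. So the measure of $\{\dot v=0\}$ is upper semicontinuous in $h$, and it vanishes on a $G_\delta$ set.

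To prove density, let $v^\eta_t=v_t+\eta t$ and $\lambda^\eta=\phi(v^\eta)$. For all but countably many $\eta\in(0,1)$, $\dot v^\eta\ne0$ almost everywhere. Since $\phi(0)>0$, the Volterra equation $\phi(0)h^\eta+h^\eta*\dot\lambda^\eta=\dot v^\eta$ has a solution $h^\eta\in L^1$, and $v^\eta$ solves \eqref{limit} with kernel $h^\eta$. Finally,
\[
\phi(0)(h^\eta-h)+(h^\eta-h)*\dot\lambda^\eta=\eta+h*(\dot\lambda-\dot\lambda^\eta)\to0\quad\text{in }L^1
\]
as $\eta\to0$, and $|\dot\lambda^\eta|\le\alpha(|\dot v|+1)$. So $h^\eta\to h$ by Gronwall's inequality.
\end{proof}

\subsection{Difference quotients along the random input}

Write
\[
\partial_\tau G(z,y)=\frac{G(z+\tau y)-G(z)}\tau,\qquad \tn f=\E\int_0^Te^{-\kappa t}|f_t|\,dt .
\]
By \eqref{kappa}, $\alpha\tn{h*f}\le\frac14\tn f$. Let $\phi_\delta$ be a standard mollification of $\phi$, so that $\phi'_\delta\to\phi'$ wherever $\phi'$ exists. The function $G^\delta(z)=\int_0^z|\phi'-\phi_\delta'|$ is nondecreasing and $2\alpha$-Lipschitz, and its increments dominate those of $\phi-\phi_\delta$. By the chain rule in the preceding proof and dominated convergence,
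\begin{equation}\label{sdelta}
s_\delta:=\tn{\tfrac d{dt}G^\delta(v)}=\tn{(\phi'_\delta(v)-q)\dot v}\to0\qquad\text{as }\delta\to0 .
\end{equation}

The next lemma is a substitute, for $V^N$, of the chain rule along $v$.

\begin{lem}\label{shift}
Suppose (H.1). Let $\tau=\tau_N\to0$ with $N\tau\to\infty$. Let $G_N$ be nondecreasing $L$-Lipschitz functions that converge uniformly to $G$. Then
\[
\limsup_N\tn{\partial_\tau G_N(V^N,\dot v)}\le\tn{\tfrac d{dt}G(v)} .
\]
\end{lem}

\begin{proof}
Let $Z'$ be built from $\pi$ in the same way as $\oZ$, but started at time $-\tau$, and let $V'$ be its input. Then $V'_t$ has the law of $V^N_{t+\tau}$. Put $y=(V'-V^N)/\tau$.

\emph{Step 1.} We claim that $\tn y$ is bounded and that
\begin{equation}\label{yeq}
\tn{y-\phi(0)h-h*\partial_\tau\phi(V^N,y)}\to0 .
\end{equation}
The points in $[-\tau,0]$ contribute $y^0_t=\tau^{-1}\int_{[-\tau,0]}h(t-s)\,dZ'_s$ to $y_t$. The mass $Z'_0$ has the law of $M^N_\tau+\Lambda^N_\tau$. By Lemma~\ref{basic}, $\E|M^N_\tau|\le C\sqrt{\tau/N}=o(\tau)$ and $\E|\Lambda^N_\tau-\tau\phi(0)|=o(\tau)$. Since translation is continuous in $L^1$, we get $\tn{y^0-\phi(0)h}\to0$.

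After time $0$, the points that belong to exactly one of the two processes have intensity at most $N\tau\alpha|y|$. So $\tn y\le\tn{y^0}+\frac14\tn y$, and $\tn y$, being finite, is bounded. Compensating these points gives
\[
y=y^0+h*\partial_\tau\phi(V^N,y)+\tau^{-1}h*d\mathcal N,
\]
where $\mathcal N$ is a martingale with expected total variation at most $C\tau$ and expected bracket at most $C\tau/N$. Thus $\tn{\tau^{-1}h*d\mathcal N}\le CA(N\tau)^{-1/2}+C\|h_{>A}\|_1$ for every $A$, and \eqref{yeq} follows.

\emph{Step 2.} Let $\varsigma=\limsup_N\tn{y-\dot v}<\infty$. We claim that
\begin{equation}\label{withe}
\limsup_N\tn{\partial_\tau G_N(V^N,\dot v)}\le\tn{\tfrac d{dt}G(v)}+L\varsigma .
\end{equation}
Take $f\in C^1_c(0,T)$ with $|f|\le1$, and put $w_t=e^{-\kappa t}f_t$. By Lemma~\ref{basic},
\begin{align*}
\int w_t\,\E\,\partial_\tau G_N(V^N_t,y_t)\,dt
&=\int w_t\,\frac{\E G_N(V^N_{t+\tau})-\E G_N(V^N_t)}\tau\,dt\\
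&=\int\frac{w_{t-\tau}-w_t}\tau\,\E G_N(V^N_t)\,dt\longrightarrow\int w_t\,\tfrac d{dt}G(v_t)\,dt .
\end{align*}
Since $G_N$ is nondecreasing, $\partial_\tau G_N(V^N,\dot v)$ has the sign of $\dot v$. Hence
\[
|\partial_\tau G_N(V^N,\dot v)|\le f\,\partial_\tau G_N(V^N,y)+L|y-\dot v|+L|f-\operatorname{sgn}\dot v||\dot v| .
\]
Integrate, let $N\to\infty$, and then let $f\to\operatorname{sgn}\dot v$ almost everywhere. This proves \eqref{withe}.

\emph{Step 3.} It remains to show that $\varsigma=0$. We have
\begin{align*}
|\partial_\tau\phi(V^N,y)-\dot\lambda|\le{}&\alpha|y-\dot v|+|\partial_\tau G^\delta(V^N,\dot v)|\\
&+|\partial_\tau\phi_\delta(V^N,\dot v)-\phi'_\delta(v)\dot v|+|(\phi'_\delta(v)-q)\dot v| .
\end{align*}
The third term tends to $0$ in $\tn\cdot$ by dominated convergence. Applying \eqref{withe} to $G^\delta$, we get $\limsup_N\tn{\partial_\tau\phi(V^N,y)-\dot\lambda}\le3\alpha\varsigma+2s_\delta$. Let $\delta\to0$ and compare \eqref{yeq} with \eqref{vdot}. The result is $\varsigma\le\frac34\varsigma$.
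\end{proof}

\begin{lem}\label{quot}
Suppose (H.1) and (H.2). For $K>0$ let
\[
\Gamma^N_t=\sup_{|y|\le K}|\partial_\eps\phi(V^N_t,y)-q_ty| .
\]
Then $\int_0^T\E\Gamma^N_t\,dt\to0$.
\end{lem}

\begin{proof}
Note that $\Gamma^N\le2\alpha K$. If $\phi$ is strictly differentiable at $v_t$, then $\Gamma^N_t\to0$ in probability, because $V^N_t\to v_t$. The same is true if $\phi$ is differentiable at $v_t$ and $h\in L^2$, because then $(V^N_t-v_t)/\eps$ is bounded in probability. This settles the set $\{\dot v=0\}$.

It now suffices to treat $\{|\dot v|\ge\eta\}$ for each $\eta>0$. Take $\tau=2K\eps/\eta$ and $G_N(z)=G^\delta(z-K\eps)+G^\delta(z+K\eps)$. On this set, for either sign of $\dot v$,
\[
\sup_{|y|\le K}|\partial_\eps(\phi-\phi_\delta)(V^N,y)|
\le\frac{G^\delta(V^N+K\eps)-G^\delta(V^N-K\eps)}\eps
\le\frac{2K}\eta|\partial_\tau G_N(V^N,\dot v)| .
\]
Also $\sup_{|y|\le K}|\partial_\eps\phi_\delta(V^N_t,y)-\phi'_\delta(v_t)y|\to0$ boundedly in probability. Lemma~\ref{shift} and \eqref{sdelta} give
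\[
\limsup_N\tn{\Gamma^NI_{\{|\dot v|\ge\eta\}}}\le5Ks_\delta/\eta ,
\]
and we let $\delta\to0$.
\end{proof}

\subsection{The remainder}

The process $r^N=\lambda^N-qV^N$ may be far from $\lambda-qv$ on the scale $\eps$. Its time integrals are nevertheless almost deterministic on that scale.

\begin{prop}\label{remainder}
Suppose (H.1) and (H.2). For every bounded Borel function $f$, $\int_0^Tf(r^N-\E r^N)\,dt$ is negligible. Consequently, for each $t$,
\begin{equation}\label{linear}
\Lambda^N_t-m^N_t-\int_0^tQ(t,s)\,dM^N_s\quad\text{is negligible.}
\end{equation}
\end{prop}

\begin{proof}
Assume $|f|\le1$ and fix $\theta\in\mathbb R$. For a perturbed process put
\[
y=(\widehat V-V^N)/\eps,\qquad U=\int_0^T|\partial_\eps\phi(V^N,y)-qy|\,dt .
\]
Since $N\eps^2=a^2$, Lemma~\ref{var} gives
\begin{equation}\label{laplace}
a^{-2}\log\E\exp\Big\{\theta N\eps\int f(r^N-\E r^N)\,dt\Big\}\le\sup_{\widehat Z}\big\{|\theta|\,\E U-\cH/\eps^2\big\}.
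\end{equation}
By \eqref{disc} and Lemma~\ref{transport}(2), $\E U\le C\E\Delta_T/\eps\le C(\sqrt\cH+\cH)/\eps$. So for large $N$ the expression in braces on the right can be positive only if $\cH\le C\eps^2$. Here and below $C$ may depend on $\theta$. We show that $\E U\to0$ uniformly over such processes.

For them $\E\Delta_T\le C\eps$. Lemma~\ref{transport}(2) gives $\Delta_T/\eps\le\zeta+\zeta'$, where $\zeta=C\sqrt{m_TH}/\eps$ satisfies $\E\zeta^2\le C$, and $\zeta'\geq0$ satisfies
\[
\E\zeta'\le C\big((\E|\Lambda^N_T-m_T|)^{1/2}+\eps+(N\eps)^{-1/2}\big)\to0 .
\]
The map $y\mapsto\partial_\eps\phi(V^N_t,y)-q_ty$ is $2\alpha$-Lipschitz, so
\[
U\le\int_0^T\Gamma^N\,dt+2\alpha\int_0^T(|y|-K)_+\,dt .
\]
By \eqref{disc}, for every $A$,
\[
\int_0^T(|y|-K)_+\,dt\le T(A\zeta-K)_++TA\zeta'+\|h_{>A}\|_1\Delta_T/\eps .
\]
The variable $\Gamma^N$ does not depend on the perturbation. Hence Lemma~\ref{quot} yields $\limsup_N\sup\E U\le CA^2/K+C\|h_{>A}\|_1$. Let $K\to\infty$ and then $A\to\infty$. The left side of \eqref{laplace} therefore has nonpositive upper limit for every $\theta$. The first claim follows by Chebyshev's inequality.

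For the second, iterate $\lambda^N=r^N+q\,(h*\lambda^N)+q\,(h*dM^N)$ to get
\[
\lambda^N_t=r^N_t+\int_0^t\mathcal R(t,s)\,(r^N_s\,ds+dM^N_s)\quad\text{for almost every }t .
\]
Integrating and subtracting expectations, we find that the quantity in \eqref{linear} equals $\int_0^t(1+Q(t,s))(r^N_s-\E r^N_s)\,ds$.
\end{proof}

\section{Fluctuations and Moderate Deviations}\label{sec:proof}

\subsection{Tightness and exponential tightness}

The $Z^{N,i}$ have no common jumps and share the continuous compensator $\Lambda^N$. By Meyer's time-change theorem \cite{Mey}, an enlarged probability space carries independent unit-rate Poisson processes $P^i$ with $Z^{N,i}_t=P^i(\Lambda^N_t)$. With $\cE^N(s)=\frac1N\sum_i\delta_{P^i(s)}-p(s)$, we have
\begin{equation}\label{timechange}
L^N_t=\cE^N(\Lambda^N_t)+p(\Lambda^N_t),\qquad M^N_t=\<\cE^N(\Lambda^N_t),\ell\> .
\end{equation}
Call a sequence of $\V$-valued processes $\Xi^N$ \emph{regular} if it is controlled, $\omega(\Xi^N,\delta)$ is negligible as $\delta\to0$, and $\sup_t\sum_{x>k}(1+x)|\Xi^N_t(x)|$ is negligible as $k\to\infty$.

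\begin{lem}\label{iid}
The sequence $\cE^N$ is regular on every interval $[0,S]$.
\end{lem}

\begin{proof}
Let $A^N_s(x)=\frac1N\sum_iI_{\{P^i(s)\ge x\}}$, so that $\cE^N(s)(x)=\widetilde A^N_s(x)-\widetilde A^N_s(x+1)$. For $x\ge1$, $N(A^N_t(x)-A^N_s(x))$ is binomial with success probability at most $t-s$. So Lemma~\ref{chain} applies to each coordinate, and it remains to treat the tail
\[
\zeta^k_N=\sup_{s\le S}\sum_{x>k}(1+x)|\cE^N(s)(x)| .
\]
Symmetrize, order the $x$-th jump times of the $P^i$, and apply Doob's inequality. This gives $\E\sup_s|\widetilde A^N_s(x)|\le4(\PP(P^1(S)\ge x)/N)^{1/2}$. Hence $\sup_N\sqrt N\,\E\zeta^k_N\to0$ as $k\to\infty$.

For concentration we use Yurinskii's argument \cite{Yur}. Let $\chi_i=(1+P^i(S))I_{\{P^i(S)>k\}}$, and reveal the $P^i$ one at a time. The $i$-th martingale difference of $\zeta^k_N$ has modulus at most $(\chi_i+\E\chi_i)/N$. So for $|\theta|\le1$,
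\[
\log\E e^{\theta N(\zeta^k_N-\E\zeta^k_N)}\le N\sigma_k^2\theta^2,\qquad
\sigma_k^2=\E\big[(\chi_1+\E\chi_1)^2e^{\chi_1+\E\chi_1}\big].
\]
Since $\sigma_k\to0$, we conclude by \eqref{cheb}.
\end{proof}

\begin{lem}\label{reduce}
Suppose (H.1). Then the processes
\[
\cE^N(\Lambda^N)-\cE^N(m)\quad\text{and}\quad L^N-\cL^N-\cE^N(m)-(\Lambda^N-m^N)\nabla^*\cL
\]
are negligible, and $L^N-\cL^N$ is regular.
\end{lem}

\begin{proof}
By Lemma~\ref{chain}, $\Lambda^N-m^N$ is controlled, and $b_N\to0$ by Lemma~\ref{basic}. So for every $\delta\in(0,1)$,
\[
a^{-2}\log\PP\big(\sup_t|\Lambda^N_t-m_t|>\delta\big)\to-\infty .
\]
Off this event, the first process is bounded by the modulus $\omega(\cE^N,\delta)$ on $[0,m_T+1]$. The map $p$ is smooth in $\V$ with $p'=\nabla^*p$, so off the same event and for large $N$,
\[
\|p(\Lambda^N_t)-p(m^N_t)-(\Lambda^N_t-m^N_t)\nabla^*\cL_t\|\le C\delta|\Lambda^N_t-m^N_t| .
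\]
Letting $\delta\to0$ and using \eqref{timechange} proves negligibility. Regularity follows from Lemmas~\ref{chain} and~\ref{iid}, since $\nabla^*\cL$ is continuous in $\V$.
\end{proof}

\subsection{Identification of the limits}

\begin{proof}[Proof of Theorems~\ref{CLT} and~\ref{MDP}]
\emph{Step 1: reduction to independent sums.}
Put $\widetilde Z^i=P^i\circ m$ and $\widetilde M^N=\frac1N\sum_i(\widetilde Z^i-m)=\<\cE^N(m),\ell\>$. By Lemma~\ref{reduce}, $\int f\,d(M^N-\widetilde M^N)$ is negligible for step functions $f$. The same then holds for bounded Borel $f$. Indeed, take uniformly bounded step functions $f_k\to f$ in $L^2$. By Lemma~\ref{bernstein} and \eqref{cheb}, $\int(f-f_k)\,dM^N$ is negligible as $k\to\infty$. So is $\int(f-f_k)\,d\widetilde M^N$, by the exponential formula for Poisson processes.

Combine this with \eqref{linear} and Lemma~\ref{reduce}. For each $t$ and each Lipschitz $\varphi$, $\<L^N_t-\cL^N_t,\varphi\>$ differs by a negligible term from the average over $i$ of
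\begin{multline*}
\varphi(\widetilde Z^i_t)-\<\cL_t,\varphi\>+\<\cL_t,\nabla\varphi\>\int_0^tQ(t,s)\,d(\widetilde Z^i-m)_s\\
=\int_0^T\mathcal K^\varphi_t(s,\widetilde Z^i_{s-})\,d(\widetilde Z^i-m)_s ,
\end{multline*}
where
\[
\mathcal K^\varphi_t(s,x)=\big(\nabla\varphi_{t,s}(x)+\<\cL_t,\nabla\varphi\>Q(t,s)\big)I_{\{s\le t\}} .
\]
The equality is It\^o's formula for $s\mapsto\varphi_{t,s}(\widetilde Z^i_s)$. These summands are independent, identically distributed and centered, and they have all exponential moments. Their covariances are the scalar products of the $\mathcal K^\varphi_t$ in $\mathbb L^2$. By \eqref{X}, the variables $\<X_t,\varphi\>$ have the same covariances.

\emph{Step 2: passage to path space.}
Interpolate $L^N-\cL^N$ linearly on the grid of mesh $T/N$. By regularity this changes it by a negligible term. Divided by $\eps$, the interpolation is tight in the Polish space $C([0,T],\V)$ if $a\equiv1$, and exponentially tight if $a\to\infty$. Indeed, by regularity it lies in any prescribed neighborhood of a bounded finite-dimensional set, outside an event of arbitrarily small probability, respectively of arbitrarily negative exponential rate. This criterion suffices in a Polish space \cite[Chapter 3]{FK}.

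For $a\equiv1$, Step 1 and the classical CLT now give the convergence to $X$. For $a\to\infty$, Step 1 and the G\"artner--Ellis theorem give the finite-dimensional MDPs. The Dawson--G\"artner theorem and the inverse contraction principle \cite[Theorems 4.6.1 and 4.2.4]{DZ} then give the MDP, with good rate function
\begin{equation}\label{sup}
\sup\Big\{\sum_j\<\mu_{t_j},\varphi_j\>-\frac12\Big\|\sum_j\mathcal K^{\varphi_j}_{t_j}\Big\|^2_{\mathbb L^2}\Big\}
\end{equation}
on continuous paths, and $\infty$ on the others. The supremum is over finite families of times $t_j$ and finitely supported functions $\varphi_j$.

\emph{Step 3: the rate function.}
Pairing \eqref{control} with $1$ and with $\ell$ shows that $\<\mu,1\>=0$ and that $w=\<\mu,\ell\>$ solves
\begin{equation}\label{weq}
\dot w_t=q_t(h*\dot w)_t+\lambda_t\<\cL_t,g_t\> .
\end{equation}
Solving this with the resolvent and varying constants, we obtain
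\[
\mu^g_t=\nu^g_t+\nabla^*\cL_t\int_0^tQ(t,s)\lambda_s\<\cL_s,g_s\>\,ds,\quad
\nu^g_t=\int_0^te^{(m_t-m_s)\nabla^*}\nabla^*(\lambda_sg_s\cL_s)\,ds .
\]
That is, $\<\mu^g_t,\varphi\>=(\mathcal K^\varphi_t,g)_{\mathbb L^2}$. So \eqref{sup} is finite at each $\mu^g$. Conversely, suppose that \eqref{sup} is finite at $\mu$. Then $\sum_j\mathcal K^{\varphi_j}_{t_j}\mapsto\sum_j\<\mu_{t_j},\varphi_j\>$ is a well-defined bounded linear functional. The Riesz theorem gives $g$ in the closed span of these kernels such that $\mu=\mu^g$ and \eqref{sup} equals $\frac12\|g\|^2_{\mathbb L^2}$. Since $g\mapsto\mu^g$ is injective, \eqref{sup} coincides with \eqref{rate}.

\emph{Step 4: the equation.}
If $h\in L^2$, then $R\in L^2$. The stochastic Fubini theorem and the resolvent identity give $\dot Y=q\,(h*d(W+Y))$, and $W+Y=\<X,\ell\>$. The process $X^0$ solves \eqref{SDE} without the term containing $q$, and
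\[
\tfrac d{dt}(Y\nabla^*\cL)=\lambda\nabla^*(Y\nabla^*\cL)+\dot Y\,\nabla^*\cL .
\]
Adding the two equations gives \eqref{SDE}.
\end{proof}

\section{The Centering}\label{sec:bias}

\begin{proof}[Proof of Theorem~\ref{bias}]
(1) Since $b_N\le\sup_t\|\cL^N_t-\cL_t\|\le Cb_N$, the conditions are sufficient. Suppose that the CLT holds with both centerings. Let $b_N$ be attained at $t_N$, and pass to any subsequence along which $t_N\to t$. Then $\sqrt N(\oZ_{t_N}-m_{t_N})$ and $\sqrt N(\oZ_{t_N}-m^N_{t_N})$ have the same limit law, so their deterministic difference tends to $0$. Suppose next that the MDP holds with both centerings. Since $I$ is good and vanishes only at $0$, both $(L^N-\cL)/\eps$ and $(L^N-\cL^N)/\eps$ tend to $0$ in probability. Hence $b_N=o(\eps)$.

(2) Put $d^N=\E\lambda^N-\lambda$ and $e^N=\phi(V^N)-\phi(v)-q(V^N-v)$. Then
\begin{equation}\label{biaseq}
d^N=q\,(h*d^N)+\E e^N,\qquad\text{so}\qquad b_N\le\|d^N\|_1\le C\int_0^T\E|e^N_t|\,dt .
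\end{equation}
If $h\in L^2$, then $\sqrt N(V^N_t-v_t)$ is bounded in $L^2(\PP)$. Moreover $\phi$ is differentiable at $v_t$ for almost every $t$. Hence $\sqrt N\,\E|e^N_t|\to0$ boundedly for almost every $t$.

(3) Let $\Psi(y)=\sqrt{1+y^2}-1$. This function is even, convex and comparable to $\min\{|y|,y^2\}$. By Jensen's inequality, $\int\Psi(|f|+k*|f|)\le C_k\int\Psi(f)$ for every nonnegative $k\in L^1$. So \eqref{twosided} gives
\begin{equation}\label{orlicz}
c\int_0^T\E\Psi(\xi^N_t)\,dt\le\int_0^T\E\Psi(V^N_t-v_t)\,dt\le C\int_0^T\E\Psi(\xi^N_t)\,dt .
\end{equation}
Fix $t$ and apply It\^o's formula to the martingale $\xi_{t,s}=\int_0^sh(t-r)\,dM^N_r$, $s\le t$. With $\Psi_2(z,y)=\Psi(z+y)-\Psi(z)-\Psi'(z)y\ge0$, we get
\begin{equation}\label{ito}
\E\Psi(\xi^N_t)=\int_0^t\E\Big[N\lambda^N_s\,\Psi_2\Big(\xi_{t,s},\frac{h(t-s)}N\Big)\Big]ds .
\end{equation}
Since $\Psi_2(z,y)\le C\min\{|y|,y^2\}$, it follows that $\int_0^T\E\Psi(\xi^N_t)\,dt\le C\rho_N$. If $\phi'$ is Lipschitz, then $|e^N|\le C\Psi(V^N-v)$, and $b_N\le C\rho_N$ by \eqref{biaseq} and \eqref{orlicz}. Finally, $\sqrt N\min\{|h|,h^2/N\}$ is dominated by $|h|^{3/2}$ and tends to $0$ pointwise.

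(4) For $|z|\le1$ we have $\Psi_2(z,y)\ge c\min\{|y|,y^2\}$. Since $\E|\xi_{t,s}|\le\E|\xi^N_t|$, Lemma~\ref{basic} shows that for large $N$, uniformly in $s\le t$,
\[
\E\big[\lambda^N_sI_{\{|\xi_{t,s}|\le1\}}\big]\ge\lambda_s(1-\E|\xi^N_t|)-\E|\lambda^N_s-\lambda_s|\ge\tfrac12\min_{[0,T]}\lambda>0 .
\]
So \eqref{ito} gives $\int_0^T\E\Psi(\xi^N_t)\,dt\ge c\rho_N$. As $v$ is bounded and $\phi''$ is continuous and positive, convexity gives $e^N\ge c\Psi(V^N-v)$. By \eqref{orlicz} and \eqref{biaseq},
\[
c\rho_N\le\int_0^T\E e^N_t\,dt=m^N_T-m_T-\int_0^Tq_t\,\tfrac d{dt}\big(h*(m^N-m)\big)_t\,dt .
\]
The function $q=\phi'(v)$ is absolutely continuous, so integration by parts bounds the right side by $Cb_N$.
\end{proof}

\section{Rate Functions with Corners}\label{sec:corner}

\begin{proof}[Proof of Theorem~\ref{corner}]
For $\xi\in L^1$ let $\mathcal T_N\xi$ be the solution $f\in L^1$ of $f=\partial_\eps\phi(v,h*f+\xi)$, and let $\mathcal T\xi$ be the solution of $f=\mathsf q(h*f+\xi)$. By \eqref{kappa}, these maps are well defined and uniformly Lipschitz on $L^1$. By dominated convergence $\mathcal T_N\to\mathcal T$ pointwise, hence uniformly on compact sets. Observe that
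\[
(\lambda^N-\lambda)/\eps=\mathcal T_N(\xi^N/\eps).
\]

Take $h_k\in C^1[0,T]$ with $h_k\to h$ in $L^2$, and put $\zeta^k_N=\|(h-h_k)*dM^N\|_1$. Then $\E\zeta^k_N\le C\|h-h_k\|_2/\sqrt N$. Replacing $\oZ$ by a perturbed process changes this path functional by at most $C\|h-h_k\|_1\Delta_T$. By Lemmas~\ref{var} and~\ref{transport}(2),
\[
\log\E e^{\theta N(\zeta^k_N-\E\zeta^k_N)}\le CN\theta^2\|h-h_k\|_1^2,\qquad|\theta|\le c .
\]
So $\zeta^k_N$ is negligible as $k\to\infty$.

With $h_k*dw=h_k(0)w+\dot h_k*w$, the map
\[
\Phi_k(\nu)_t=\nu_t+\nabla^*\cL_t\int_0^t\mathcal T\big(h_k*d\<\nu,\ell\>\big)_s\,ds
\]
is Lipschitz in the supremum norm. Steps 1--3 of Section~\ref{sec:proof}, with $Q=0$, apply to the independent sums $\cE^N(m)$. They show that $\cE^N(m)/\eps$ converges to $X^0$ if $a\equiv1$, and that for $a\to\infty$ it satisfies the large deviation principle with rate $\frac12\|g\|_{\mathbb L^2}^2$ at $\nu^g$. As there, we may replace all processes by their interpolations and work in $C([0,T],\V)$.

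By Lemma~\ref{basic}, $b_N\le C/\sqrt N$. So Lemma~\ref{reduce} also holds with $\cL$ and $m$ in place of $\cL^N$ and $m^N$. The processes $M^N-\widetilde M^N$ are negligible, and for fixed $k$ the sequence $h_k*d\widetilde M^N/\eps$ is tight, respectively exponentially tight, in $L^1$. Together with the bound on $\zeta^k_N$ and the convergence of $\mathcal T_N$, this shows that
\[
L^N-\cL-\eps\,\Phi_k\big(\cE^N(m)/\eps\big)\quad\text{is negligible as }k\to\infty .
\]
By the It\^o isometry, $\Phi_k(X^0)\to X^0+Y\nabla^*\cL$ in probability, where $\dot Y=\mathcal T(h*dW)$. Also $\Phi_k(\nu^g)$ converges, uniformly on bounded sets of $g$, to
\[
\nu^g+\nabla^*\cL\int_0^\cdot\mathcal T\big(h*d\<\nu^g,\ell\>\big)_s\,ds ,
\]
which is the solution of the modified equation \eqref{control}. The approximation theorems \cite[Theorem 3.2]{Bil} and \cite[Theorem 4.2.23]{DZ} give the two assertions.
\end{proof}

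This proof works along any subsequence of $N$ on which $\partial_\eps\phi(v_t,y)$ converges for almost every $t$ and all $y$, with $\mathsf q$ defined as the limit.

\section{Proofs of the Corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{mean}]
Apply the continuous map $\mu\mapsto\<\mu,\ell\>$. By \eqref{weq}, the path $w$ prescribes $\lambda_t\<\cL_t,g_t\>$. Under this constraint $\|g\|_{\mathbb L^2}$ is smallest when $g_t(x)$ does not depend on $x$, which gives $J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{power}]
For $\gamma<2/3$ we have $h\in L^{3/2}$. For $\gamma>1/2$, splitting the integral at $t=N^{-1/\gamma}$ shows that $\rho_N$ is of order $N^{1-1/\gamma}$. Now use Theorem~\ref{bias}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}]
If $\phi=1$ on $(-\infty,1]$, then $\lambda\equiv1$, $v_t=\min\{(t-1)_+,1\}$, and $W$ is a standard Brownian motion. For $\phi(z)=\max\{1,z\}$ we have $\mathsf q_t=0$ for $t<2$ and $\mathsf q_t(y)=y_+$ for $t\ge2$. By Theorem~\ref{corner}, $\sqrt N(\oZ-m)$ converges to
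\[
\overline X_t=W_t+\int_2^{t\vee2}(W_{s-1}-W_{s-2})_+\,ds .
\]
The conditional expectation of $\overline X_3-\overline X_2$ given $(\overline X_s)_{s\le2}$ is $\int_2^3(W_{s-1}-W_{s-2})_+\,ds$. It is nonnegative and not constant, so $\overline X$ is not Gaussian.

Now let $\phi=1$ on $(-\infty,1]$ and $\phi(1+y)=1+y\sin^2\log\log(e+1/y)$ for $y>0$. This function is Lipschitz, and
\[
\partial_\eps\phi(1,y)-y_+\sin^2\log\log(1/\eps)\to0\qquad\text{as }\eps\to0 .
\]
With $\eps=N^{-1/2}$, the factor $\sin^2\log\log(1/\eps)$ tends to $0$ along one subsequence and to $1$ along another. The corresponding limits are $W$ and $\overline X$. One is Gaussian and the other is not, so their laws do not differ by a deterministic shift.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDHM} E. Bacry, S. Delattre, M. Hoffmann and J.-F. Muzy, Some limit theorems for Hawkes processes and application to financial statistics, \emph{Stochastic Process. Appl.} 123 (2013), 2475--2499.

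\bibitem{Bil} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{BM} P. Br\'emaud and L. Massouli\'e, Stability of nonlinear Hawkes processes, \emph{Ann. Probab.} 24 (1996), 1563--1588.

\bibitem{BDM} A. Budhiraja, P. Dupuis and V. Maroulas, Variational representations for continuous time processes, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 725--747.

\bibitem{BW} A. Budhiraja and R. Wu, Moderate deviation principles for weakly interacting particle systems, arXiv:1510.02187.

\bibitem{Che} J. Chevallier, Fluctuations for mean-field interacting age-dependent Hawkes processes, arXiv:1611.02008.

\bibitem{DFH} S. Delattre, N. Fournier and M. Hoffmann, Hawkes processes on large networks, \emph{Ann. Appl. Probab.} 26 (2016), 216--261.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

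\bibitem{FK} J. Feng and T. G. Kurtz, \emph{Large Deviations for Stochastic Processes}, American Mathematical Society, 2006.

\bibitem{FPT} I. Flint, N. Privault and G. L. Torrisi, Functional inequalities for marked point processes, arXiv:1906.06456.

\bibitem{GGZ} F. Gao, Y. Gao and L. Zhu, Fluctuations and moderate deviations for the mean fields of Hawkes processes, arXiv:2307.15903.

\bibitem{GWZ} F. Gao, Y. Wang and L. Zhu, Fluctuations, moderate and large deviations about hydrodynamic limits of space-time Hawkes processes, arXiv:2611.08339.

\bibitem{GZ18} F. Gao and L. Zhu, Some asymptotic results for nonlinear Hawkes processes, \emph{Stochastic Process. Appl.} 128 (2018), 4051--4077.

\bibitem{GZ23} F. Gao and L. Zhu, Large deviations for the mean-field limit of Hawkes processes, arXiv:2301.07585.

\bibitem{Hawkes} A. G. Hawkes, Spectra of some self-exciting and mutually exciting point processes, \emph{Biometrika} 58 (1971), 83--90.

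\bibitem{HS} S. Heesen and W. Stannat, Fluctuation limits for mean-field interacting nonlinear Hawkes processes, \emph{Stochastic Process. Appl.} 139 (2021), 280--297.

\bibitem{Jac} J. Jacod, Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales, \emph{Z. Wahrsch. Verw. Gebiete} 31 (1975), 235--253.

\bibitem{MMR} A. Mandelbaum, W. A. Massey and M. I. Reiman, Strong approximations for Markovian service networks, \emph{Queueing Systems} 30 (1998), 149--201.

\bibitem{Mar} K. Marton, Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration, \emph{Ann. Probab.} 24 (1996), 857--866.

\bibitem{Mey} P.-A. Meyer, D\'emonstration simplifi\'ee d'un th\'eor\`eme de Knight, \emph{S\'eminaire de Probabilit\'es V}, Lecture Notes in Math. 191, Springer, 1971, 191--195.

\bibitem{SV} J. Serrin and D. E. Varberg, A general chain rule for derivatives and the change of variables formula for the Lebesgue integral, \emph{Amer. Math. Monthly} 76 (1969), 514--520.

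\bibitem{WZ} Y. Wang and L. Zhu, Moderate deviations for nonlinear Hawkes processes, arXiv:2609.10203.

\bibitem{Yur} V. V. Yurinskii, Exponential bounds for large deviations, \emph{Theory Probab. Appl.} 19 (1974), 154--155.

\bibitem{Zhu} L. Zhu, Central limit theorem for nonlinear Hawkes processes, \emph{J. Appl. Probab.} 50 (2013), 760--771.

\end{thebibliography}

\end{document}
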